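\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dom}{\mathop{\rm dom}}
\begin{document}

\title{On the Order of Graphs of a Given Infinite Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are {\em partners} if neither has a homomorphism to the other. Ne\v{s}et\v{r}il and Shelah proved that every countable non-bipartite graph without an infinite clique has a countable partner. We extend this theorem to every infinite cardinal $\kappa=2^{<\kappa}$, and we obtain $2^\kappa$ mutually incomparable partners, the largest possible number.

The assumption on $\kappa$ cannot be omitted. Under GCH the theorem holds in all infinite cardinalities, and it can be destroyed by ccc forcing exactly at the uncountable regular ones. It may fail even though there is no hom-universal $K_\kappa$-free graph of size $\kappa$.
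\end{abstract}

\section{Introduction and Statement of Results}

Graphs are simple and non-empty, and the {\em size} of a graph is the number of its vertices. A {\em homomorphism} is a mapping of vertices which sends edges to edges. We write $G\to G'$ if there is one from $G$ to $G'$. A set of graphs is {\em independent} if no member has a homomorphism to another member. If $\{G,G'\}$ is an independent pair, we call $G'$ a {\em partner} of $G$.

Let $\kappa$ be an infinite cardinal. Denote by $GRA_\kappa$ the class of non-bipartite graphs of size $\le\kappa$ which do not contain the complete graph $K_\kappa$. Any other graph of size $\le\kappa$ is homomorphically equivalent to $K_1$, $K_2$ or $K_\kappa$, and so it is comparable with all graphs of size $\le\kappa$. We ask whether these are the only exceptions.

\medskip
\noindent{\em Partnership Property} $PT(\kappa)$: every graph in $GRA_\kappa$ has a partner of size $\le\kappa$.
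\medskip

The Partnership Theorem of Ne\v{s}et\v{r}il and Shelah \cite{NS} is the statement $PT(\omega)$. The difficulty lies in the bound on the size: larger partners are provided by graphs of large chromatic number without short odd cycles. Our first result widens the range of the theorem and strengthens its conclusion.

\begin{theorem}\label{one}
Let $\kappa$ be an infinite cardinal with $2^{<\kappa}=\kappa$. For a graph $G$ of size $\le\kappa$ the following are equivalent:

$i.$ $G$ has a partner of size $\le\kappa$;

$ii.$ $G$ is not bipartite and does not contain $K_\kappa$;

$iii.$ $G$ belongs to an independent set of $2^\kappa$ graphs of size $\le\kappa$.
\end{theorem}

This covers $\omega$ and all strong limit cardinals, and under GCH it covers all infinite cardinals. There are only $2^\kappa$ graphs of size $\le\kappa$, so $iii.$ is optimal. If $G$ omits $K_\lambda$ for some $\lambda<\kappa$, the assumption $2^{<\kappa}=\kappa$ is not needed (see Section 3).

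A member of a class is {\em hom-universal} if all members have a homomorphism to it. Clearly $PT(\kappa)$ implies that $GRA_\kappa$ has no hom-universal graph. The closest earlier work for uncountable $\kappa$ concerns this consequence. Galvin, and Komj\'ath and Shelah \cite[Lemmas 2 and 3]{KS}, showed that if $2^{<\kappa}=\kappa$, then no $K_\kappa$-free graph of size $\kappa$ contains all the others as subgraphs. We use their construction.

One would like to remove the arithmetical assumption, or at least to replace it by the absence of a hom-universal graph. Neither is possible.

\begin{theorem}\label{two}
Let $\kappa$ be an uncountable regular cardinal with $2^\kappa=\kappa^+$. There is a ccc forcing extension in which both of the following hold:

$i.$ some graph in $GRA_\kappa$ is comparable with every graph of size $\le\kappa$;

$ii.$ $GRA_\kappa$ has no hom-universal graph.
\end{theorem}

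Singular cardinals behave differently, even when the continuum is pushed above them.

\begin{theorem}\label{three}
If $\kappa$ is a singular strong limit cardinal, then $PT(\kappa)$ holds in every ccc forcing extension.
\end{theorem}

Together the three theorems give the following.

\begin{corollary}
Assume GCH and let $\kappa$ be any infinite cardinal. Then $PT(\kappa)$ holds. It fails in some ccc extension if and only if $\kappa$ is uncountable and regular.
\end{corollary}

In particular, the Partnership Theorem for all infinite cardinals is independent of ZFC.

Section 2 contains the constructions needed for Theorem \ref{one}, which is proved in Section 3. Theorems \ref{two} and \ref{three} are proved in Sections 4 and 5. Section 6 contains remarks and a problem. For standard facts on forcing and partition relations see \cite{J}.

\section{Excluding a Homomorphism}

We write $X+Y$ for the disjoint union of two graphs. The {\em join} $X\oplus Y$ arises from $X+Y$ by adding all edges between $X$ and $Y$. We use two classical facts, valid for every infinite $\kappa$.

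\medskip
(A) For every integer $l$ there is a graph of size $\kappa$ and chromatic number $\kappa$ without odd cycles of length $\le l$ \cite{E,EH}.

(B) There is an independent set of $2^\kappa$ graphs of size $\kappa$.
\medskip

(For (B), take a binary relation on $\kappa$ whose only endomorphism is the identity \cite{VPH}. Add a subset of $\kappa$ and its complement as unary relations, in all possible ways. Then apply a full embedding of these structures into graphs which preserves infinite cardinalities \cite{PT}.)

\begin{lemma}\label{cancel}
If $X\oplus K_1\to X'\oplus K_1$, then $X\to X'$.
\end{lemma}

\begin{proof}
Let $f$ be a homomorphism and let $a,a'$ be the added vertices. If $f(a)=a'$, restrict $f$ to $X$. Otherwise restrict $f$ to $X$ and replace the value $a'$, wherever it occurs, by $f(a)$.
\end{proof}

\begin{lemma}\label{families}
For every $l\ge3$ there are graphs $H$ and $R_\eta$, $\eta<2^\kappa$, of size $\kappa$ and without odd cycles of length $\le l$, such that, with $Z_\eta=H+R_\eta$:

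$i.$ $\chi(H)=\kappa$ and $\chi(R_\eta)=3$;

$ii.$ each of the families $(R_\eta)$, $(Z_\eta)$, $(Z_\eta\oplus H)$ is independent.
\end{lemma}

\begin{proof}
By (B) and Lemma \ref{cancel} there is an independent family $(Q_\eta)$ of $2^\kappa$ connected graphs of size $\kappa$, each containing a triangle. Fix an odd $m>l$. Obtain $R_\eta$ from $Q_\eta$ by replacing every edge by a path of length $m$. Then $R_\eta$ is connected and $3$-chromatic, and its girth is $3m$. Let $H$ be given by (A), without odd cycles of length $\le3m$. Thus $R_\eta\not\to H$.

Odd subdivision preserves independence. This is known (see e.g.\ \cite{HT}), and the argument is short. Let $f:R_\eta\to R_\nu$. Let $\varphi$ fix the vertices of $Q_\nu$ and send every other vertex of $R_\nu$ to that end of its path which is at even distance along the path. If $ab$ is an edge of $Q_\eta$, then $\varphi f(a)$ and $\varphi f(b)$ are joined in $R_\nu$ by an odd walk of length $<3m$. After cancelling immediate returns, this walk consists of whole paths of length $m$, hence of exactly one. So $Q_\eta\to Q_\nu$ and $\eta=\nu$.

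As $R_\eta$ is connected, $R_\eta\to Z_\nu$ also implies $\eta=\nu$. So $(Z_\eta)$ is independent.

Finally let $f:Z_\eta\oplus H\to Z_\nu\oplus H$. Fix an edge $e'$ of the second summand of the domain. Any edge $e$ of $Z_\eta$ spans a $K_4$ with $e'$, and the image of this $K_4$ has two vertices in each summand. Hence the number $n$ of ends of $e$ mapped into $Z_\nu$ does not depend on $e$. If $n=1$, then $Z_\eta$ is bipartite, and if $n=0$, then $R_\eta\to H$. Both are false. So $n=2$, $R_\eta\to Z_\nu$ and $\eta=\nu$.
\end{proof}

Call a graph $Y$ of size $\le\kappa$ {\em thin} if $H\oplus H\not\to Y$ whenever $\chi(H)=\kappa$. For example, $K_\lambda$ is thin for $\lambda<\kappa$. The graph in the next proof is the tree of cliques from \cite{KS}. What we add is that it is thin.

\begin{lemma}\label{tree}
If $2^{<\kappa}=\kappa$ and $G\in GRA_\kappa$, then there is a thin graph $Y$ with $Y\not\to G$.
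\end{lemma}

\begin{proof}
Let $V(G)\subseteq\kappa$ and $\theta={\rm cf}\,\kappa$. If $\kappa$ is regular, put $\mu_i=1$ for $i<\theta$. Otherwise let $(\mu_i)_{i<\theta}$ be an increasing sequence of regular cardinals above $\theta$ with supremum $\kappa$.

Let $T$ be the tree of all sequences $t=(C_i)_{i<j}$, $j<\theta$, of disjoint bounded subsets of $\kappa$ such that $|C_i|=\mu_i$ and $\bigcup_{i<j}C_i$ is a clique of $G$. Each $t$ is coded by a bounded subset of $\kappa\times\kappa$, so $|T|\le\kappa$. As $G$ is $K_\kappa$-free, $T$ has no branch of length $\theta$. To obtain $Y$, replace every $t$ of length $j$ by a clique $Y_t$ of size $\mu_j$, and join $Y_s$ completely to $Y_t$ whenever $s\subsetneq t$.

Suppose $f:Y\to G$. Given $t_j=(C_i)_{i<j}$, choose a bounded set $C_j\subseteq f[Y_{t_j}]$ of size $\mu_j$. The sets $Y_{t_i}$, $i\le j$, together form a clique, on which $f$ is injective. So the recursion stays in $T$ and produces a branch of length $\theta$, a contradiction.

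Suppose $f:H\oplus H\to Y$, where $\chi(H)=\kappa$. For $j<\theta$ let $W_j$ be the set of vertices mapped to levels $\ge j$. The levels below $j$ can be coloured by $\sum_{i<j}\mu_i<\kappa$ colours. Hence $W_j$ meets both copies of $H$, and so it is connected. Therefore it is mapped into the part of $Y$ at or above a single node $t_j$ of length $j$. The sets $W_j$ decrease, so the nodes $t_j$ form a branch of length $\theta$. This is again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{one}}

The implication $iii.\Rightarrow i.$ is trivial, and $i.\Rightarrow ii.$ was noted in the introduction. The implication $ii.\Rightarrow iii.$ follows from Lemma \ref{tree} and the next lemma. As in \cite{NS}, we test $G$ against a short list of graphs.

\begin{lemma}\label{four}
Let $\kappa$ be any infinite cardinal and let $G\in GRA_\kappa$. If $Y\not\to G$ for some thin graph $Y$, then $G$ belongs to an independent set of $2^\kappa$ graphs of size $\le\kappa$.
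\end{lemma}

\begin{proof}
Apply Lemma \ref{families}, with $l$ the length of an odd cycle of $G$. Put $J=H\oplus H\oplus K_1$. In each case we define partners $G_\eta$ of $G$, $\eta<2^\kappa$.

{\bf Case 1:} $H\not\to G$. Put $G_\eta=Z_\eta$. This graph contains $H$ and has no odd cycle of length $\le l$.

{\bf Case 2:} $H\to G$ and $K_6\not\to G$. Put $G_\eta=R_\eta\oplus K_4$. This graph contains $K_6$ and is $7$-colourable, while $\chi(G)$ is infinite.

{\bf Case 3:} $K_6\to G$ and $J\not\to G$. Put $G_\eta=Z_\eta\oplus H\oplus K_1$. This graph contains $J$ and does not contain $K_6$.

{\bf Case 4:} $J\to G$. Put $G_\eta=Y+(Z_\eta\oplus H)$. Then $G_\eta\not\to G$. The connected graph $J$ does not map to the thin graph $Y$. It contains $K_5$, so it does not map to $Z_\eta\oplus H$ either. Hence $G\not\to G_\eta$.

In all cases the family $(G_\eta)$ is independent by Lemmas \ref{cancel} and \ref{families}. In Case 4 we also use that $Z_\eta\oplus H$ is connected and does not map to $Y$.
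\end{proof}

If $G$ omits some $K_\lambda$ with $\lambda<\kappa$, we can take $Y=K_\lambda$, with no assumption on $\kappa$.

\section{Graphs without Partners}

We prove Theorem \ref{two}. Let $\kappa$ be uncountable and regular, with $2^\kappa=\kappa^+$.

We add generic graphs $U_\xi$, $\xi<\kappa^+$, and map other graphs into them by finite conditions. The ranges of these mappings are almost disjoint, and each edge is placed above the information which decides it. This idea comes from the constructions of universal graphs by Shelah \cite{S} and Mekler \cite{M}. The new point is a dichotomy. If no continuation of the construction can add a clique of size $\kappa$ to a graph $X$, we force $X\to U_0$. If some continuation can, we use a part of it to force $U_0\to X$.

\subsection{Systems}

By a theorem of Todorcevic \cite[Section 9.1]{T}, there is a function $\rho:[\kappa^+]^2\to\kappa$ such that for $i<j<k$
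\[
\rho(i,k)\le\max\{\rho(i,j),\rho(j,k)\},\qquad
\rho(i,j)\le\max\{\rho(i,k),\rho(j,k)\},
\]
and such that for $k<\kappa^+$ and $\delta<\kappa$ the set
\[
N_k(\delta)=\{k\}\cup\{j<k:\rho(j,k)\le\delta\}
\]
has size $<\kappa$. These sets increase with $\delta$, and
\begin{equation}\label{coh}
j\in N_k(\delta)\quad\Longrightarrow\quad N_j(\delta)=N_k(\delta)\cap(j+1).
\end{equation}
Call a set {\em $\delta$-separated} if it is contained in some $N_k(\delta)$. Every finite subset of $\kappa^+$ is $\delta$-separated for all large $\delta<\kappa$. Let $a_i(\delta)$ be the order type of $N_i(\delta)$. By (\ref{coh}), the mapping $i\mapsto a_i(\delta)$ is injective on every $\delta$-separated set.

For $\xi<\kappa^+$ put $V_\xi=\{\xi\}\times\kappa\times\kappa$. The {\em height} of the vertex $(\xi,\delta,\gamma)$ is $\delta$. A {\em pair} consists of two vertices of the same $V_\xi$ with different heights, and its height is the larger of the two.

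A {\em system} $S$ has a length $\ell\le\kappa^+$. To every {\em index} $i<\ell$ it assigns an ordinal $\xi_i<\kappa^+$, and thus the set
\[
A_i=\{(\xi_i,\delta,a_i(\delta)):\delta<\kappa\}.
\]
To every pair $\pi\subseteq A_i$ it assigns a countable set $D_{i,\pi}$ of {\em permits}. A {\em mark} is a couple $(i,u)$ with $u\in A_i$, and its height is that of $u$. Pairs and marks are called {\em variables}. For a partial function $p$ from variables to $\{0,1\}$, we say that $i$ {\em claims} $\{u,v\}$ in $p$ if $p(i,u)=p(i,v)=1$.

The forcing $P_S$ consists of all finite partial functions $p$ from variables to $\{0,1\}$ such that
\begin{quote}
$(*)$ if $p(\pi)=0$ and $i$ claims $\pi$ in $p$, then $d\subseteq p$ for some $d\in D_{i,\pi}$.
\end{quote}
Larger functions are stronger conditions. We require of a system, by recursion on $i$:
\begin{quote}
$(**)$ if $\pi$ has height $\delta$, then every $d\in D_{i,\pi}$ belongs to $P_{S|i}$ and uses only variables of height $<\delta$ and only indices from $N_i(\delta)$.
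\end{quote}
Here $S|i$ is the initial segment of length $i$, and $S$ is said to {\em extend} it. Deleting from $p\in P_S$ all marks with index $\ge i$ gives a condition $p|i\in P_{S|i}$.

A condition is {\em complete}, with {\em frame} $(F,L)$, if $F$ is a finite set of indices, $L$ is a finite set of vertices, and the domain consists of all pairs in $L$ and all marks in $F\times L$. Complete conditions are dense, since we can give the value $1$ to missing pairs and $0$ to missing marks.

\begin{lemma}\label{basic}
$i.$ If two complete conditions agree on their common domain, then their union is a condition. Hence $P_S$ is ccc.

$ii.$ Let $T=S|\ell$ and $r\in P_S$. Suppose that every pair claimed in $r$ by an index $\ge\ell$ lies in $\dom r$. Then $r\cup s\in P_S$ for every $s\in P_T$ extending $r|\ell$. Hence $P_T$ is a complete suborder of $P_S$.
\end{lemma}

\begin{proof}
$i.$ Let $p,q$ be the conditions. Suppose $p(\pi)=0$ and $i$ claims $\pi$ in $p\cup q$. If $i$ is in the frame of $p$, then $i$ claims $\pi$ in $p$. Otherwise $i$ claims $\pi$ in $q$, and then $q(\pi)=0$. In both cases a permit is present. The ccc follows by the $\Delta$-system lemma.

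$ii.$ The requirement $(*)$ is met within $s$ for indices below $\ell$, and within $r$ for the others. The hypothesis holds for every complete $r$, which gives the last assertion.
\end{proof}

Let $\Gamma$ be a generic filter and $g=\bigcup\Gamma$. Then $g$ is defined on all variables, and a condition belongs to $\Gamma$ exactly when it is contained in $g$. We use the following objects, and denote their names by the same letters:
\begin{itemize}
\item the graph $U_\xi$ on $V_\xi$, whose edges are the pairs $\pi$ with $g(\pi)=1$;
\item the graph $X_i$ on $A_i$, whose edges are the pairs $\pi$ with $\Gamma\cap D_{i,\pi}=\emptyset$;
\item the set $B_i=\{u\in A_i:g(i,u)=1\}$.
\end{itemize}
By $(*)$, every edge of $X_i$ inside $B_i$ is an edge of $U_{\xi_i}$. A vertex of $A_i$ not occurring in a condition can be put into $B_i$, so $B_i$ meets every infinite ground model subset of $A_i$. By genericity every $U_\xi$ contains a triangle.

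\subsection{Large cliques}

A {\em sunflower} is a sequence of $\kappa$ complete conditions $p_\alpha$ which agree on their common domains and whose frames $(F_\alpha,L_\alpha)$ form two $\Delta$-systems. The roots are denoted by $F$ and $L$. Every sequence of $\kappa$ complete conditions contains a sunflower.

A complete extension of $p_0$ agrees with all but finitely many $p_\alpha$. So, by Lemma \ref{basic},
\begin{quote}
$(\dagger)$ $p_0$ forces that every infinite ground model subset of $\kappa$ contains an $\alpha$ with $p_\alpha\in\Gamma$.
\end{quote}

Let $X$ be a name for a graph on a ground model set. A {\em witness} for $X$ is a sunflower together with vertices $x_\alpha$ such that $p_\alpha\cup p_\beta$ forces $\{x_\alpha,x_\beta\}$ to be an edge of $X$, for all $\alpha\ne\beta$. A witness exists if and only if some condition forces that $X$ contains $K_\kappa$. Indeed, one direction follows from $(\dagger)$. For the other, choose complete conditions forcing $\kappa$ distinct vertices into a named clique, and pass to a sunflower.

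\begin{lemma}\label{key}
Let $(p_\alpha,u_\alpha)$ be a witness for $U_\xi$. There are an index $i$ and a subsequence of length $\kappa$ which is a witness for $X_i$ and satisfies $u_\alpha\in A_i\cap L_\alpha$.
\end{lemma}

\begin{proof}
The heights $\delta_\alpha$ of the vertices $u_\alpha$ are distinct. Passing to a subsequence, we may assume:
\begin{itemize}
\item $u_\alpha\notin L_\beta$ for $\alpha\ne\beta$;
\item $F$ is $\delta_\alpha$-separated for every $\alpha$;
\item for $\alpha<\beta$, the set $F_\alpha$ is $\delta_\beta$-separated and all vertices of $L_\alpha\cup\{u_\alpha\}$ have height $<\delta_\beta$.
\end{itemize}
Let $\alpha<\beta$, $r=p_\alpha\cup p_\beta$ and $\pi=\{u_\alpha,u_\beta\}$. Then $\pi\notin\dom r$. Some index $i$ claims $\pi$ in $r$, since otherwise we could give $\pi$ the value $0$. The two marks come from $p_\alpha$ and $p_\beta$ respectively. So $i\in F$, $u_\alpha\in A_i\cap L_\alpha$ and $u_\beta\in A_i\cap L_\beta$. By separation, each $u_\alpha$ lies in at most one $A_j$ with $j\in F$. Hence $i$ is the same for all $\alpha,\beta$.

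Suppose that $r$ does not force $\pi$ to be an edge of $X_i$. Then some $q\supseteq r$ contains a permit $d\in D_{i,\pi}$. Put $\delta=\delta_\beta$ and choose $N=N_k(\delta)\supseteq F_\alpha$. Obtain $s$ from $q$ by deleting all variables of height $\ge\delta$ and all marks with index outside $N$. By $(**)$ and (\ref{coh}), $s$ is a condition containing $d$. It also contains $p_\alpha$.

We check that $s\cup p_\beta$ is a condition. Suppose that $j$ claims in it a pair $\pi'$ of value $0$. If $j\in N$ and $\pi'$ has height $<\delta$, then the pair and both marks lie in $\dom s$. If $j\notin N$, then both marks lie in $\dom p_\beta$, and hence so does $\pi'$. If $\pi'$ has height $\ge\delta$, then $\pi'$ and the higher mark lie in $\dom p_\beta$, and hence so does the other mark. So a permit is always present.

The pair $\pi$ is not in the domain of $s\cup p_\beta$. If $j$ claims it there, then the mark $(j,u_\alpha)$ comes from $s$, so $j\in N$. Now $u_\beta\in A_i\cap A_j$ and $N$ is $\delta$-separated, so $j=i$. As $d\subseteq s$, we can give $\pi$ the value $0$. The resulting condition extends $r$ and forces that $\pi$ is not an edge of $U_\xi$, a contradiction.
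\end{proof}

A $P_T$-name for a graph is {\em safe over $T$} if, for every system $S$ extending $T$, the forcing $P_S$ forces it to be $K_\kappa$-free. An index $i$ of $S$ is {\em safe} if $X_i$ is safe over $S|i$. It is {\em reducing} if there is, in the ground model, a partial mapping $h:A_i\to V_0$ which strictly lowers heights, such that it is forced that every edge of $X_i$ lies in $\dom h$ and is mapped to an edge of $U_0$. Both properties persist when the system is extended. We say that $S$ {\em protects} $\xi$ if every index $i$ with $\xi_i=\xi$ is safe or reducing.

\begin{lemma}\label{protect}
If $S$ protects $0$ and $\xi$, then $P_S$ forces that $U_\xi$ is $K_\kappa$-free.
\end{lemma}

\begin{proof}
Otherwise take a witness $(p_\alpha,u_\alpha)$ for $U_\xi$ in which all $L_\alpha$ have the same size $n$. Apply Lemma \ref{key}. The index obtained is not safe, so it is reducing, by a mapping $h$. On the subsequence, $(p_\alpha,h(u_\alpha))$ is a witness for $U_0$ with the same conditions and lower vertices. We can therefore repeat the argument. After $n+1$ applications of Lemma \ref{key}, each remaining $L_\alpha$ contains vertices of $n+1$ different heights, which is impossible.
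\end{proof}

\subsection{The dichotomy}

In the next two lemmas $T$ is a system of length $\ell<\kappa^+$, and $X$ is a $P_T$-name for a graph on $\kappa$.

\begin{lemma}\label{below}
For every $\xi$ we can extend $T$ by one index $\ell$, with $\xi_\ell=\xi$, so that $X\to U_\xi$ is forced. If $X$ is safe over $T$, then the new index is safe.
\end{lemma}

\begin{proof}
For $y<x<\kappa$ choose a countable set $E_{xy}\subseteq P_T$ which meets $\Gamma$ exactly when $xy$ is not an edge of $X$. Choose disjoint countably infinite sets $I_x\subseteq A_\ell$ so high that, for every height $\delta$ occurring in $I_x$, the members of $\bigcup_{y<x}E_{xy}$ use only heights $<\delta$ and indices from $N_\ell(\delta)$. This is possible as $\kappa$ is regular.

For a pair $\pi$ between $I_x$ and $I_y$ put $D_{\ell,\pi}=E_{xy}$. For all other pairs put $D_{\ell,\pi}=\{\emptyset\}$. Then $X_\ell\to X$, which gives the assertion on safety. Choosing a vertex of $B_\ell$ in each $I_x$ gives $X\to U_\xi$.
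\end{proof}

\begin{lemma}\label{above}
If $X$ is not safe over $T$, then $T$ has an extension $T'$ of length $<\kappa^+$ such that all new indices are reducing and some condition in $P_{T'}$ forces $U_0\to X$.
\end{lemma}

\begin{proof}
Take an extension $S$ of $T$ and a witness $(p_\alpha,x_\alpha)_{\alpha<\kappa}$ for $X$ in $P_S$. Put
\[
F'=\{i\in F:i\ge\ell\},\qquad W_\alpha=(L_\alpha\setminus L)\cap\bigcup_{i\in F'}A_i .
\]
List $V_0$ as $(y_\alpha)_{\alpha<\kappa}$, each vertex infinitely often. The sets $W_\alpha$ are disjoint, and each $A_i$ has one vertex of each height. So, after passing to a subsequence of the witness and renumbering it, we may assume that all vertices of $W_\alpha$ are higher than $y_\alpha$.

Let the length of $T'$ be at least $\ell$, above all members of $F'$, and less than $\kappa^+$. For $i\in F'$ keep $\xi_i$ as in $S$, but choose new permits. Suppose that $\pi\subseteq A_i$ joins $W_\alpha$ to $W_\beta$, where $\alpha\ne\beta$, and that $\{y_\alpha,y_\beta\}$ is a pair. Then the only permit for $\pi$ is the function which gives $\{y_\alpha,y_\beta\}$ the value $0$. For all other pairs, and for all other new indices, put $D_{i,\pi}=\{\emptyset\}$. Then $(**)$ holds. Each $i\in F'$ is reducing, by the mapping which sends $A_i\cap W_\alpha$ to $y_\alpha$. The other new indices are reducing because their graphs have no edges.

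Obtain $p'_\alpha$ from $p_\alpha$ by deleting the marks whose index is $\ge\ell$ and not in $F'$. A pair inside $L_\alpha$ has the empty permit for every new index. So the $p'_\alpha$ are conditions of $P_{T'}$, and they form a sunflower. Let $\Gamma\subseteq P_{T'}$ be generic with $p'_0\in\Gamma$. By $(\dagger)$, for every $v\in V_0$ there is $\alpha(v)$ with $y_{\alpha(v)}=v$ and $p'_{\alpha(v)}\in\Gamma$. We show that $v\mapsto x_{\alpha(v)}$ is a homomorphism $U_0\to X$.

Let $vw$ be an edge of $U_0$, and put $\alpha=\alpha(v)$, $\beta=\alpha(w)$. Let $\Pi$ be the set of pairs outside the domain of $p_\alpha\cup p_\beta$ which are claimed in it by an index $i\ge\ell$. Such a pair joins $W_\alpha$ to $W_\beta$, and $i\in F'$. In the extension by $\Gamma$ this pair lies in $B_i$, and it is an edge of $X_i$ because $vw$ is an edge of $U_0$. So $g$ has the value $1$ on $\Pi$.

Obtain $r\in P_S$ from $p_\alpha\cup p_\beta$ by giving the value $1$ to all pairs of $\Pi$. We have just shown that $r|\ell\in\Gamma$. The condition $r$ forces in $P_S$ that $x_\alpha x_\beta$ is an edge of $X$. By Lemma \ref{basic}$ii.$, $r|\ell$ forces the same in $P_T$.
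\end{proof}

\subsection{Proof of Theorem \ref{two}}

A name for a graph on $\kappa$ is coded by a family $(E_{xy})$ as in Lemma \ref{below}. There are $(\kappa^+)^\kappa=\kappa^+$ possible codes. List them in type $\kappa^+$, each cofinally often.

We build a system $S$ and a set $\Xi\subseteq\kappa^+$ in $\kappa^+$ stages. We start with the empty system and $\Xi=\{0\}$, and take unions at limits. At every stage the system has length $<\kappa^+$, it protects all members of $\Xi$, and $|\Xi|\le\kappa$. If the current code defines a name $X$ over the current system, we perform three steps.

\begin{enumerate}
\item If $X$ is safe, apply Lemma \ref{below} with $\xi=0$. Otherwise apply Lemma \ref{above}.
\item If there is now an extension of length $<\kappa^+$ which protects all members of $\Xi$ and in which some condition forces $K_\kappa\to X$, pass to such an extension.
\item Add an index whose graph has no edges. Add to $\Xi$ a new ordinal, different from all $\xi_i$ used so far.
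\end{enumerate}

At the end $S$ has length $\kappa^+$ and $|\Xi|=\kappa^+$. By the ccc, every $P_S$-name for a graph on $\kappa$ is coded over a proper initial segment of $S$, and so it has been treated. By Lemma \ref{protect}, $U_\xi\in GRA_\kappa$ is forced for all $\xi\in\Xi$. As isolated vertices can be added, it suffices to consider graphs on $\kappa$. For a name $X$ and a condition $p$, let $X^p$ name the graph which equals $X$ if $p\in\Gamma$ and has no edges otherwise.

$i.$ Suppose that $p$ forces $X$ to be a partner of $U_0$. Then every condition forces $U_0\not\to X^p$. So Step 1 for $X^p$ did not use Lemma \ref{above}. Hence it used Lemma \ref{below}, and $p$ forces $X\to U_0$, a contradiction.

$ii.$ Suppose that $p$ forces $X$ to be hom-universal in $GRA_\kappa$. Then every condition forces that $X^p$ is $K_\kappa$-free. Let $T$ and $\Xi'$ be the system and the set at the beginning of Step 2 for $X^p$. Choose $\xi\in\Xi\setminus\Xi'$. The condition $p$ forces $U_\xi\to X^p$. By the ccc, it does so already over a proper initial segment $S'$ of $S$ which extends $T$.

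Extend $S'$ by Lemma \ref{below}, applied to $\xi$ and the graph $K_\kappa$. The resulting system protects all members of $\Xi'$, and in it $p$ forces $K_\kappa\to U_\xi\to X^p$. So an extension as in Step 2 existed, and one was used. Therefore some condition of $P_S$ forces $K_\kappa\to X^p$, a contradiction. \qed

\section{Singular Cardinals}

We prove Theorem \ref{three}. Let $\kappa$ be a singular strong limit cardinal in the ground model, and let $\theta={\rm cf}\,\kappa$. Suppose that in a ccc extension a graph $G\in GRA_\kappa$, with $V(G)\subseteq\kappa$, has no partner of size $\le\kappa$.

We first work in the extension. By Theorem \ref{one}, $2^\mu>\kappa$ for some infinite $\mu<\kappa$. By Lemma \ref{four}, $G$ contains $K_\lambda$ for every $\lambda<\kappa$. As $G$ has no partner, it follows that every graph of size $\le\kappa$ which omits some $K_\lambda$, $\lambda<\kappa$, maps to $G$.

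Sierpi\'nski's relation $2^\mu\not\to(\mu^+)^2_2$ gives a colouring $b:[\kappa]^2\to2$ without a homogeneous set of size $\mu^+$. Let $W$ be the set of all ground model sequences of ordinals $<\mu$ which have length $<\kappa$. Then $|W|=\kappa$. Write $|s|$ for the length of $s\in W$. For $c:\mu\to2$ define a graph $Y_c$ on $W$, whose edges are the sets $\{s,t\}$ with
\[
s\subsetneq t\quad\mbox{and}\quad b(\{|s|,|t|\})=c\bigl(t(|s|)\bigr).
\]

\noindent{\bf Claim 1:} For every $c$ there are $\lambda_c<\kappa$ and a homomorphism $Y_c\to G$ whose range contains no clique of $G$ of size $\lambda_c$.

\begin{proof}
A clique of $Y_c$ is a chain, and in a chain the value $t(|s|)$, for $s\subsetneq t$, depends only on $s$. In a clique of size $\mu^+$ this value would be the same for $\mu^+$ elements $s$, and their lengths would be homogeneous for $b$. So $Y_c$ omits $K_{\mu^+}$.

The join of $\theta$ copies of $Y_c$ thus omits $K_{(\mu+\theta)^+}$, and so it maps to $G$. The images of different copies are completely joined. If each image contained cliques of all sizes below $\kappa$, then $G$ would contain $K_\kappa$.
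\end{proof}

Since $2^\mu>\kappa$, a single bound $\lambda<\kappa$ serves for $\kappa^+$ functions $c$. We may take $\lambda$ regular and larger than $\mu+\theta$. Return to the ground model. Fix a condition $p$ forcing that $c_\xi$, $\xi<\kappa^+$, are distinct functions and that $f_\xi:Y_{c_\xi}\to G$ are homomorphisms whose ranges contain no clique of size $\lambda$.

Let $W'$ be the tree of sequences in $W$ of length $<\lambda$, and let $\tau=|W'|<\kappa$. Call $D\subseteq W'$ {\em large} if it is dense above some node, that is, if every extension of that node in $W'$ has an extension in $D$. The tree $W'$ is closed under unions of chains of length $<\lambda$. This gives two facts:

\smallskip
(a) If a large set is a union of fewer than $\lambda$ sets, then one of them is large.

(b) For every $m<\mu$, a large set contains a chain $(s_\alpha)_{\alpha<\lambda}$ in which $s_\beta$ extends $s_\alpha{}^\frown m$ whenever $\alpha<\beta$.
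\smallskip

For $\xi<\kappa^+$ and $s\in W'$ choose an extension $p_{\xi,s}$ of $p$ which forces a value $g_\xi(s)<\kappa$ for $f_\xi(s)$. By (a), $g_\xi$ is bounded below $\kappa$ on a large set $D_\xi$. As $\kappa$ is a strong limit, there are only $\kappa$ bounded partial functions from $W'$ to $\kappa$. So we may assume that all the functions $g_\xi|D_\xi$ equal one function $g$, with domain $D$.

\medskip
\noindent{\bf Claim 2:} There are $\xi\ne\zeta$ such that $p_{\xi,s}$ and $p_{\zeta,s}$ are compatible for every $s\in D$.

\begin{proof}
Otherwise colour each $\{\xi,\zeta\}$ by an $s$ for which they are incompatible. The Erd\H{o}s--Rado theorem $(2^\tau)^+\to(\tau^+)^2_\tau$ then gives an uncountable antichain.
\end{proof}

For $s\in D$ choose a common extension $q_s$ of $p_{\xi,s}$ and $p_{\zeta,s}$, and an ordinal $m_s<\mu$, such that $q_s$ forces $c_\xi(m_s)\ne c_\zeta(m_s)$. By (a), $m_s$ has a constant value $m$ on a large set. In this set take a chain $(s_\alpha)$ as in (b). By the ccc, some extension of $p$ forces that $q_{s_\alpha}$ is in the generic filter for $\lambda$ ordinals $\alpha$.

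Consider two such ordinals $\alpha<\beta$. Since $c_\xi(m)\ne c_\zeta(m)$, the vertices $s_\alpha$ and $s_\beta$ are adjacent in $Y_{c_\xi}$ or in $Y_{c_\zeta}$. Both $f_\xi$ and $f_\zeta$ agree with $g$ on these vertices. Hence $g(s_\alpha)$ and $g(s_\beta)$ are adjacent in $G$. So the range of $f_\xi$ contains a clique of size $\lambda$, a contradiction. \qed

\section{Concluding Remarks}

{\bf 1.} By (A), applied to $\kappa^+$, every non-bipartite graph of size $\kappa$ has a partner of size $\kappa^+$. So the smallest partner of the graph $U_0$ of Section 4 has size exactly $\kappa^+$.

\medskip
\noindent{\bf 2.} Theorem \ref{three} shows that the assumption $2^{<\kappa}=\kappa$ is not necessary for $PT(\kappa)$. For instance, $PT(\aleph_\omega)$ holds in every ccc extension of a model of GCH, however large the continuum becomes.

\medskip
\noindent{\bf 3.} We have not decided whether ZFC alone proves $PT(\kappa)$ for every singular $\kappa$. By Theorems \ref{one} and \ref{three}, a singular counterexample is not a strong limit cardinal, and it cannot be obtained from one by ccc forcing.

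\end{document}
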